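\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Mb}{\mathbb M_\beta}
\newcommand{\Circ}{\mathbb S_\beta}
\newcommand{\vNb}{\mathfrak W_\beta}
\newcommand{\HC}{\mathcal H_C}
\newcommand{\Ba}{\mathcal B}
\newcommand{\h}{\mathbf h}
\newcommand{\dd}{\,\mathrm d}

\begin{document}
\title[A variational proof of the RG entropy bound]{A variational proof of the renormalization group bound on Araki relative entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

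\begin{abstract}
This paper gives a short proof of D'Angelo's multiscale Bakry-\'Emery criterion, which bounds the Araki relative entropy between the free KMS state of the relativistic bosonic field and an affiliated perturbation. The entropy produced over a short interval of scales is bounded from below by a Cameron-Martin shift and Jensen's inequality, and from above by the Gaussian Poincar\'e inequality. The quadratic form in the criterion appears as the second Taylor coefficient of the lower bound, and the theorem follows by locating the minimum of a function of one real variable. The proof uses no Polchinski equation, Bochner formula, or stochastic calculus. The constant is unchanged, and two derivatives of the interaction suffice instead of three.
\end{abstract}

\maketitle

\section{Introduction}

Entropy inequalities and constructive Quantum Field Theory (QFT) have a common history. Nelson's Euclidean free field~\cite{Nelson} turned questions about Hamiltonians into questions about Gaussian measures, and Gross~\cite{Gross} identified the \emph{Logarithmic Sobolev Inequality} (LSI) behind Nelson's estimates. Bakry and \'Emery~\cite{BE} then proved the LSI for uniformly log-concave measures, by differentiating the entropy twice along a diffusion.

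The interactions of QFT are usually far from convex. Bauerschmidt and Bodineau~\cite{BB} showed that convexity can be replaced by a lower bound on the Hessian of the effective interaction at each scale of the Renormalisation Group (RG) flow; see Ref.~\cite{BBD} for a review. Recently, D'Angelo~\cite[Theorem 1.1]{DA} proved that this \emph{multiscale Bakry-\'Emery criterion}, formulated in the continuum, bounds the Araki relative entropy between equilibrium states of a relativistic field.

His proof computes the generator of the Gaussian convolutions in infinite dimensions and derives the Polchinski equation. From these it obtains an integral formula for the entropy, a Bochner formula, and a pointwise gradient estimate along the flow. In this paper, we prove the same theorem without these steps. We estimate the increments of the entropy directly, and the effective interaction is never differentiated with respect to the scale.

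\subsection{The thermal field and its Euclidean representation}

Fix $\beta,m>0$ and let $\h\equiv(-\Delta_x+m^2)^{1/2}$. Consider the Weyl algebra over $L^2(\R^{d-1})$, with product $W(f)W(g)=e^{-\frac i2\mathrm{Im}(f,g)}W(f+g)$, the free dynamics $\alpha$ generated by $\h$, and the Gaussian $(\alpha,\beta)$-KMS state $\omega$. In the GNS representation, $\Omega$ denotes the cyclic vector, $L$ the Liouvillean, and $\vNb$ the von Neumann algebra of the Weyl unitaries $W_\omega(f)$. Those with real $f$ generate the Abelian subalgebra $\vNb^+$. Our convention for the Araki relative entropy~\cite{Araki76} is such that $S(\omega\mid\psi)=\Tr\rho_\omega(\log\rho_\omega-\log\rho_\psi)$ for density matrices.

On the Euclidean side, let $\Mb\equiv\Circ\times\R^{d-1}$ with $\Circ\equiv\R/\beta\mathbb Z$, and let $\mu$ be the centred Gaussian measure with covariance $C\equiv(-\partial_\tau^2-\Delta_x+m^2)^{-1}$. Its expectation is denoted $\E$, and its Cameron-Martin space is $\HC=H^1(\Mb)$. As in Ref.~\cite{DA}, we realise $\mu$ on the Hilbert space $\Ba$ of distributions with norm
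\[
\|\varphi\|_\Ba\equiv\big\|(1+|x|^2)^{-\rho/2}C^a\varphi\big\|_{L^2(\Mb)}\ ,\qquad \rho>\tfrac{d-1}2\ ,\quad a>\tfrac{d-2}4\ .
\]
The conditions on $\rho$ and $a$ make $\E\|\varphi\|_\Ba^2$ finite. Let $\Sigma_0$ be the $\sigma$-algebra of the time-zero fields $\varphi(0,q)$, and let $U(\tau)F(\varphi)\equiv F(\varphi(\cdot+\tau,\cdot))$.

The system $(\vNb,\vNb^+,\alpha,\omega)$ is stochastically positive. The Klein-Landau correspondence~\cite{GJ1,GJ2,KL} identifies $\vNb^+$ with $L^\infty(\Sigma_0,\mu)$, sends $W_\omega(\h^{-1/2}q)$ to $e^{i\varphi(0,q)}$, and represents the Euclidean Green's functions as
\begin{equation}\label{eq:green}
G_2^E(A,B;\tau,0)=\E\big[(U(\tau)A)\,B\big]\ .
\end{equation}
This formula extends $G^E_2$ to $A,B\in L^2(\Sigma_0,\mu)$.

Let $\{p_j\}_{j\geq1}\subset\h^{-1}C_c^\infty(\R^{d-1})$ be a real orthonormal basis of $L^2(\R^{d-1})$, and let $f_j\equiv i\h^{1/2}p_j$. By the Weyl relations, conjugation with $W_\omega(sf_j)$ multiplies $e^{i\varphi(0,q)}$ by $e^{is(p_j,q)}$, so it translates the time-zero field by $sp_j$. For $K\in L^2(\Sigma_0,\mu)$, we write $D_{f_j}K$ for the weak derivative of $K$ under these translations.

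\subsection{Effective interactions and the entropy bound}

We work under the following assumptions. All Euclidean fields and test functions are real.

\smallskip
\noindent\textbf{(A)} The perturbation $K$ is self-adjoint and affiliated to $\vNb^+$. As a $\Sigma_0$-measurable function, it satisfies $K\in L^{2+\epsilon}(\mu)$ for some $\epsilon>0$, and $e^{-\beta K}\in L^1(\mu)$. The perturbed KMS state $\omega_K$ is the normalised vector state of $\Omega_K\equiv e^{-\beta(L+K)/2}\Omega$.

\smallskip
\noindent\textbf{(B)} On test functions, $C=\int_0^\infty\dot C_t\dd t$, where the $\dot C_t$ are positive bounded operators on $L^2(\Mb)$ commuting with time translations. The map $t\mapsto\dot C_t$ is weakly continuous at $t=0$. For $t>0$ the kernel of $\dot C_t$ is smooth, and it is differentiable in $t$ in the topology of $C^\infty(\Mb\times\Mb)$, with derivative $\ddot C_t$.

\smallskip
\noindent\textbf{(C)} The interaction $V_0\equiv\int_{-\beta/2}^{\beta/2}U(\tau)K\dd\tau$ is given by a bounded Borel function on $\Ba$. It is twice continuously differentiable in $\HC$ directions, with uniformly bounded derivatives $\nabla V_0$ and $\Hess V_0$. There is a compact $\mathbb A\subset\Mb$ such that $V_0(\varphi+h)=V_0(\varphi)$ for all $\varphi\in\Ba$ and all test functions $h$ supported outside $\mathbb A$. Finally, $\nabla V_0\in L^2(\Mb)$ almost surely, and $\E\|\nabla V_0\|^2_{L^2(\Mb)}<\infty$.

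\smallskip
These assumptions follow from those of Ref.~\cite[Theorem 1.1]{DA}; the locality in (C) follows from the compact support assumed there by a partition of unity. The third derivative and the condition on spatial cutoffs required there will not be needed.

For $0\leq s\leq t\leq\infty$, set $C_{s,t}\equiv\int_s^t\dot C_r\dd r$. Since $0\leq C_{s,t}\leq C$, this is the covariance of a centred Gaussian measure $\mu_{s,t}$ on $\Ba$. The Gaussian convolutions and the \emph{effective interaction} are
\[
P_{s,t}F(\phi)\equiv\int_\Ba F(\phi+\zeta)\dd\mu_{s,t}(\zeta)\ ,\qquad V_t\equiv-\log P_{0,t}e^{-V_0}\ .
\]
For a symmetric bilinear form $Q$, we abbreviate $Q[u]\equiv Q(u,u)$.

\begin{theorem}[Multiscale Bakry-\'Emery criterion]\label{thm:main}
Assume \emph{(A)}, \emph{(B)}, and \emph{(C)}. Let $\dot\lambda:[0,\infty)\to\R$ be locally integrable, and suppose that
\begin{equation}\label{eq:BE}
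\dot C_t\Hess V_t(\varphi)\dot C_t-\frac12\ddot C_t\geq\dot\lambda_t\dot C_t\qquad\forall\ t>0\ ,\ \varphi\in\Ba\ ,
\end{equation}
as quadratic forms on $L^2(\Mb)$, or merely on test functions. If $\lambda_t\equiv\int_0^t\dot\lambda_s\dd s$ and $\gamma^{-1}\equiv\int_0^\infty e^{-2\lambda_t}\dd t$ is finite, then
\begin{equation}\label{eq:main}
\begin{aligned}
S(\omega\mid\omega_K)&\leq\frac1{2\gamma}\,\E\,\dot C_0[\nabla V_0]\\
&=\frac\beta{2\gamma}\sum_{i,j}\int_{-\beta/2}^{\beta/2}(p_i,\dot C_0(\tau)p_j)\,G_2^E(D_{f_i}K,D_{f_j}K;\tau,0)\dd\tau\ .
\end{aligned}
\end{equation}
\end{theorem}

Here $\dot C_0(\tau)$ is the kernel of $\dot C_0$ in the time variable. It may be singular, as for $\dot C_0=\frac12I$, so the integral is a distributional pairing. The double series is the limit of its square partial sums.

To describe the proof, let $\E_t$ be the expectation under $\mu_{t,\infty}$, and set
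\begin{equation}\label{eq:SI}
S_t\equiv\E V_0-\E_tV_t\ ,\qquad I_t\equiv\E_t\,\dot C_t[\nabla V_t]\ .
\end{equation}
Then $S_0=0$, and $S_\infty=\E V_0+\log\E e^{-V_0}$ controls the Araki relative entropy. We show that, as $\delta\downarrow0$,
\begin{align}
S_t-S_{t-\delta}&\geq\tfrac12I_t\,(\delta+\dot\lambda_t\delta^2)+o(\delta^2)\ ,&&t>0\ ,\label{eq:lower}\\
S_{t+\delta}-S_t&\leq\tfrac12I_t\,\delta+o(\delta)\ ,&&t\geq0\ .\label{eq:upper}
\end{align}
The criterion enters only in Eq.~\eqref{eq:lower}, which is the Taylor expansion of one application of Jensen's inequality. For a smooth function $S$, the two estimates would say that $S'=I/2$ and $S''\leq-2\dot\lambda S'$, whence $S_\infty\leq I_0/(2\gamma)$. A minimum principle gives the same conclusion for continuous $S$, and it requires no regularity of $t\mapsto I_t$.

\subsection{Bibliographical remarks and outlook}

Theorem~\ref{thm:main} is due to D'Angelo~\cite{DA}. We also take from his paper the Feynman-Kac representation of the entropy, the interpolation $S_t$, and the rewriting of the bound in terms of Green's functions. What we need of these is proved below. Condition~\eqref{eq:BE} is that of Bauerschmidt and Bodineau~\cite{BB}, whose finite-dimensional proof also rests on a Bochner formula. Related criteria have been obtained through transport maps by Shenfeld~\cite{Shenfeld} and through stochastic localisation by Chen and Eldan~\cite{CE}. For recent applications to field theories, see Refs.~\cite{ABBD,Radu}.

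Our tools are classical. The shift inequality~\eqref{eq:shift} is the Gibbs variational principle tested on a translated Gaussian. It can also be read as the Gaussian case of Wang's log-Harnack inequality~\cite{Wang}, or as the choice of a deterministic drift in the Bou\'e-Dupuis formula~\cite{BD}, which Barashkov and Gubinelli~\cite{BG} brought to QFT. Combining the variational principle with a Hessian bound is close in spirit to the entropic stability of Ref.~\cite{CE}. A different variational form of the Bakry-\'Emery method, for log-concave measures, is given by Caillet and Coudreuse~\cite{CC}. The iteration of the Poincar\'e inequality in Prop.~\ref{prop:upper} is the one of Aida and Stroock~\cite{AS}. Lemma~\ref{lemma:comparison} is a comparison argument of the kind used for viscosity solutions, with the Vitali-Carath\'eodory theorem employed as in Ref.~\cite[Theorem 7.21]{Rudin}.

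What appears to be new is the observation that the second-order term of the shift inequality is exactly the form in Eq.~\eqref{eq:BE}, and that this makes the flow equation unnecessary.

We do not revisit the Sine-Gordon estimates of Ref.~\cite{DA}, but the variant of the criterion used in that application follows from our argument (Remark~\ref{rmk:split}). Since the shift inequality does not require bounded interactions, it would be interesting to adapt the proof to $P(\varphi)_2$ models.

\section{Stochastic positivity and Araki relative entropy}\label{sec:araki}

We first reduce the problem to a Gaussian integral. The main references for this section are Klein and Landau~\cite{KL}, G\'erard and J\"akel~\cite{GJ1,GJ2}, and Araki~\cite{Araki73,Araki76}.

Let $R$ be the reflection of Euclidean time. The Osterwalder-Schrader map $\mathcal V$ sends square-integrable functions of the fields at times in $[0,\beta/2]$ linearly to the GNS space, with $\mathcal V1=\Omega$ and $\|\mathcal VF\|^2=\E[\overline F\,RF]\leq\E|F|^2$. We use three published results.
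\begin{enumerate}
\item \emph{Feynman-Kac-Nelson formula} (\cite{KL}; see also \cite[Section 7]{GJ1}). Under (A), $L+K$ is essentially self-adjoint on $D(L)\cap D(K)$, and its closure satisfies $\Omega_K=\mathcal VF_K$, where $F_K\equiv\exp(-\int_0^{\beta/2}U(\tau)K\dd\tau)$.
\item \emph{Bounded perturbations} (\cite{Araki73,Araki76}; see also \cite[Section 5]{DJP}). If $K\in\vNb$ is self-adjoint, then $S(\omega\mid\omega_K)=\beta\omega(K)+\log\|\Omega_K\|^2$.
\item \emph{Lower semicontinuity} (\cite{Araki76}). If faithful normal states $\psi_n$ converge in norm to a faithful normal state $\psi$, then $S(\omega\mid\psi)\leq\liminf_nS(\omega\mid\psi_n)$.
\end{enumerate}
Since only an upper bound is needed, a truncation replaces the modular theory of unbounded perturbations.

\begin{proposition}\label{prop:araki}
Under \emph{(A)}, $S(\omega\mid\omega_K)\leq\E V_0+\log\E e^{-V_0}$.
\end{proposition}

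\begin{proof}
Let $K_n$ be the truncation of $K$ to $[-n,n]$, and let $K_-$ be the negative part of $K$. Then $F_{K_n}\to F_K$ almost surely, and by Jensen's inequality
\[
F_{K_n}^2\leq\frac2\beta\int_0^{\beta/2}U(\tau)e^{\beta K_-}\dd\tau\in L^1(\mu)\ .
\]
Hence $F_{K_n}\to F_K$ in $L^2(\mu)$, and $\Omega_{K_n}\to\Omega_K$ by (1). From (2) and (3) we get $S(\omega\mid\omega_K)\leq\beta\E K+\log\|\Omega_K\|^2$. Finally, $\beta\E K=\E V_0$ and $\|\Omega_K\|^2=\E[F_K\,RF_K]=\E e^{-V_0}$.
\end{proof}

\section{Gaussian convolutions and the effective interaction}\label{sec:gauss}

This section records two textbook properties of Gaussian measures, for which we refer to Bogachev~\cite[Sections 2.4, 5.5, and 5.11]{Bogachev}, and some direct consequences of the assumptions.

\subsection{Cameron-Martin formula and Poincar\'e inequality}

Gradients take values in $\HC^*=H^{-1}(\Mb)$, whose squared norm is $C[u]$. Since $0\leq C_{s,t}\leq C$, each $C_{s,t}$ extends to a bounded form on $\HC^*$, or equivalently to a bounded operator $\HC^*\to\HC$. By density of the test functions, $t\mapsto C_{0,t}[u]$ is continuous on $[0,\infty]$ for every $u\in\HC^*$.

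Under $\mu_{s,t}$, each $u\in\HC^*$ defines a centred Gaussian variable $\zeta(u)$. For bounded Borel $F$, the \emph{Cameron-Martin formula} states that
\begin{equation}\label{eq:CM}
\int F(\zeta+C_{s,t}u)\dd\mu_{s,t}(\zeta)=\int F(\zeta)\,e^{\zeta(u)-\frac12C_{s,t}[u]}\dd\mu_{s,t}(\zeta)\ .
\end{equation}
If $F$ also has a bounded derivative in $\HC$ directions, the \emph{Gaussian Poincar\'e inequality} states that
\begin{equation}\label{eq:poincare}
\Var_{\mu_{s,t}}(F)\leq\int C_{s,t}[\nabla F]\dd\mu_{s,t}\ .
\end{equation}

\subsection{Regularity and locality}\label{sec:locality}

Covariances add under convolution, so $e^{-V_t}=P_{s,t}e^{-V_s}$ and $\E_s=\E_tP_{s,t}$. In particular,
\begin{equation}\label{eq:increment}
S_t-S_s=\E_t\,(P_{s,t}V_s-V_t)\ ,\qquad0\leq s\leq t\leq\infty\ .
\end{equation}
Set $M\equiv\sup|V_0|$, so that $|V_t|\leq M$. Differentiation under the integral sign shows that $V_t$ has two uniformly bounded derivatives in $\HC$ directions, and
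\begin{equation}\label{eq:gradient}
\nabla V_t=e^{V_t}P_{0,t}\big(e^{-V_0}\nabla V_0\big)\ .
\end{equation}

Fix a test function $\chi$ equal to $1$ near $\mathbb A$. The locality in (C) passes to $V_t$, and by density of the test functions in $\HC$,
\begin{equation}\label{eq:locality}
V_t(\phi+h)=V_t(\phi+\chi h)\qquad\forall\ \phi\in\Ba\ ,\ h\in\HC\ .
\end{equation}
Thus $\nabla V_t=\chi\nabla V_t$ and $\Hess V_t[h]=\Hess V_t[\chi h]$, and the latter expression makes sense for every smooth $h$. The kernels of $\dot C_t$ and $\ddot C_t$ are smooth, so Eq.~\eqref{eq:BE} extends by mollification to every compactly supported $u\in\HC^*$:
\begin{equation}\label{eq:BE-u}
\Hess V_t(\psi)[\chi\dot C_tu]-\tfrac12\ddot C_t[u]\geq\dot\lambda_t\,\dot C_t[u]\qquad\forall\ t>0\ ,\ \psi\in\Ba\ .
\end{equation}

Finally, for kernels supported in a fixed compact set, the $C^2$ norm controls the operator norm $\HC^*\to\HC$. Integrating $\dot C_r=\dot C_t+(r-t)\ddot C_t+o(|r-t|)$ therefore gives, in this operator norm and for fixed $t>0$,
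\begin{equation}\label{eq:expansion}
\begin{aligned}
\chi C_{t-\delta,t}\chi&=\chi\big(\delta\dot C_t-\tfrac12\delta^2\ddot C_t\big)\chi+o(\delta^2)\ ,\\
\chi C_{t,t+\delta}\chi&=\delta\,\chi\dot C_t\chi+o(\delta)\ .
\end{aligned}
\end{equation}

\section{Entropy increments and the multiscale Bakry-\'Emery criterion}

We now prove the two estimates on the increments of $S_t$, and then combine them. The hypotheses of Thm.~\ref{thm:main} are assumed throughout.

\subsection{Lower bound from a Cameron-Martin shift}

\begin{proposition}\label{prop:lower}
Eq.~\eqref{eq:lower} holds for every $t>0$.
\end{proposition}

\begin{proof}
Let $s<t$, $\phi\in\Ba$, and $u\in\HC^*$. By Eq.~\eqref{eq:CM},
\[
e^{-V_t(\phi+C_{s,t}u)}=\int e^{-V_s(\phi+\zeta)+\zeta(u)-\frac12C_{s,t}[u]}\dd\mu_{s,t}(\zeta)\ .
\]
Since $\zeta(u)$ is centred, Jensen's inequality gives the \emph{shift inequality}
\begin{equation}\label{eq:shift}
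P_{s,t}V_s(\phi)\geq V_t(\phi+C_{s,t}u)-\tfrac12C_{s,t}[u]\ .
\end{equation}
Choose $s=t-\delta$ and $u=\nabla V_t(\phi)$, so that $u=\chi u$. By Eq.~\eqref{eq:locality} and Taylor's theorem along a line, there is a $\psi\in\Ba$ such that
\[
V_t(\phi+C_{s,t}u)=V_t(\phi)+C_{s,t}[u]+\tfrac12\Hess V_t(\psi)[\chi C_{s,t}u]\ .
\]
Substituting this in Eq.~\eqref{eq:shift}, and using Eqs.~\eqref{eq:expansion} and~\eqref{eq:BE-u}, we get
\begin{align*}
P_{s,t}V_s(\phi)-V_t(\phi)
&\geq\tfrac12C_{s,t}[u]+\tfrac12\Hess V_t(\psi)[\chi C_{s,t}u]\\
&=\frac\delta2\dot C_t[u]+\frac{\delta^2}2\Big(\Hess V_t(\psi)[\chi\dot C_tu]-\tfrac12\ddot C_t[u]\Big)+o(\delta^2)\\
&\geq\tfrac12(\delta+\dot\lambda_t\delta^2)\,\dot C_t[u]+o(\delta^2)\ .
\end{align*}
The error is uniform in $\phi$, because $\nabla V_t$ and $\Hess V_t$ are bounded. By Eq.~\eqref{eq:increment}, applying $\E_t$ proves the statement.
\end{proof}

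\subsection{Upper bound from the Poincar\'e inequality}

\begin{proposition}\label{prop:upper}
The function $t\mapsto S_t$ is continuous on $[0,\infty]$, and Eq.~\eqref{eq:upper} holds for every $t\geq0$.
\end{proposition}

\begin{proof}
Fix $s\leq t$ and $\phi\in\Ba$, and define
\[
X\equiv V_s(\phi+\zeta)-P_{s,t}V_s(\phi)\ ,\qquad\Lambda(\theta)\equiv\log\int e^{-\theta X}\dd\mu_{s,t}(\zeta)\ .
\]
The variable $X$ is centred and $|X|\leq2M$, so $0\leq\Lambda(\theta)=O(\theta^2)$. Moreover, $\Lambda(1)=P_{s,t}V_s(\phi)-V_t(\phi)$. For $0<\theta\leq1$, Eq.~\eqref{eq:poincare} gives
\begin{align*}
\Lambda(\theta)-2\Lambda(\theta/2)&=\log\Big(1+e^{-2\Lambda(\theta/2)}\Var_{\mu_{s,t}}\big(e^{-\theta X/2}\big)\Big)\\
&\leq\frac{\theta^2}4\int e^{|X|}\,C_{s,t}[\nabla V_s(\phi+\zeta)]\dd\mu_{s,t}(\zeta)\ .
\end{align*}
Divide by $\theta$ and sum over $\theta=1,\frac12,\frac14,\ldots$; the left side telescopes to $\Lambda(1)$. Averaging over $\phi$, we obtain
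\begin{equation}\label{eq:one-step}
0\leq S_t-S_s\leq\tfrac12\,\mathbf E\Big(e^{|X|}\,C_{s,t}[\nabla V_s(\phi+\zeta)]\Big)\ ,
\end{equation}
where $\mathbf E$ averages over independent $\phi\sim\mu_{t,\infty}$ and $\zeta\sim\mu_{s,t}$. The law of $\phi+\zeta$ is $\mu_{s,\infty}$, whatever the value of $t$.

By Eq.~\eqref{eq:gradient} and Jensen's inequality, $C_{s,t}[\nabla V_s]\leq e^{2M}P_{0,s}\big(C_{s,t}[\nabla V_0]\big)$. Therefore,
\begin{equation}\label{eq:modulus}
0\leq S_t-S_s\leq\tfrac12e^{4M}\,\E\,C_{s,t}[\nabla V_0]\ ,
\end{equation}
and continuity on $[0,\infty]$ follows by dominated convergence.

Now fix $s\geq0$ and let $t=s+\delta$. As $\delta\downarrow0$,
\[
q_\delta\equiv\delta^{-1}C_{s,s+\delta}[\nabla V_s]\ \longrightarrow\ q\equiv\dot C_s[\nabla V_s]\qquad\text{in }L^1(\mu_{s,\infty})\ .
\]
Indeed, for $s>0$ the convergence is uniform, by Eq.~\eqref{eq:expansion}. For $s=0$, weak continuity and the uniform boundedness principle bound the $L^2$ operator norm of $\dot C_r$ near $r=0$. Hence $q_\delta\to q$ almost surely, and $q_\delta$ is dominated by a multiple of the integrable function $\|\nabla V_0\|_{L^2(\Mb)}^2$.

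By Eq.~\eqref{eq:poincare}, $\mathbf EX^2\leq\delta\,\E_sq_\delta\to0$. For every $\eta>0$, Eq.~\eqref{eq:one-step} gives
\[
\frac2\delta(S_{s+\delta}-S_s)\leq e^\eta I_s+e^{2M}\,\mathbf E\big(q(\phi+\zeta)\mathbf 1_{|X|>\eta}\big)+e^{2M}\,\E_s|q_\delta-q|\ .
\]
The last term tends to zero. So does the middle one, since $q(\phi+\zeta)$ is integrable with a fixed law and the probability of $|X|>\eta$ tends to zero. Letting $\eta\downarrow0$ concludes the proof.
\end{proof}

\subsection{Minimum principle and proof of Theorem~\ref{thm:main}}

The next lemma concerns functions of one real variable. Its proof uses the Vitali-Carath\'eodory theorem~\cite[Theorem 2.25]{Rudin}: a real integrable function on $[0,T]$ can be approximated in $L^1$ by upper semicontinuous functions, with values in $[-\infty,\infty)$, which lie below it everywhere. For continuous $\dot\lambda$ this is unnecessary, as one can subtract a small constant.

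\begin{lemma}\label{lemma:comparison}
Let $S:[0,\infty)\to\R$ be continuous, let $\dot\lambda$ be real and locally integrable, and suppose that Eqs.~\eqref{eq:lower} and~\eqref{eq:upper} hold with some numbers $I_t\in[0,\infty)$. Then, for every $T>0$,
\[
S_T-S_0\leq\frac{I_0}2\int_0^Te^{-2\lambda_t}\dd t\ .
\]
\end{lemma}

\begin{proof}
Given $\varepsilon>0$, choose an upper semicontinuous $\ell$ such that $\ell<\dot\lambda$ everywhere on $[0,T]$ and $\int_0^T(\dot\lambda-\ell)<\varepsilon$. Define $g\in C^1([0,T])$ by
\[
g(0)=0\ ,\qquad g'(t)=\big(\tfrac12I_0+\varepsilon\big)\exp\Big(-2\int_0^t\ell\Big)>0\ .
\]
Suppose that $S-g$ attains its minimum over $[0,T]$ at some $t<T$. Comparing $t$ with $t+\delta$ and using Eq.~\eqref{eq:upper}, we get $g'(t)\leq\frac12I_t$. In particular, $t\neq0$.

Choose $b$ with $\ell(t)<b<\dot\lambda_t$. Then $\ell<b$ near $t$, so that $g'(t-r)\leq g'(t)e^{2br}$ for small $r>0$. Comparing $t$ with $t-\delta$ gives
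\[
S_t-S_{t-\delta}\leq g(t)-g(t-\delta)\leq g'(t)(\delta+b\delta^2)+O(\delta^3)\ .
\]
On the other hand, Eq.~\eqref{eq:lower} and $\frac12I_t\geq g'(t)$ give
\[
S_t-S_{t-\delta}\geq g'(t)(\delta+\dot\lambda_t\delta^2)+o(\delta^2)\ ,
\]
which contradicts $b<\dot\lambda_t$. The minimum is therefore attained at $T$, and
\[
S_T-S_0\leq g(T)\leq\big(\tfrac12I_0+\varepsilon\big)e^{2\varepsilon}\int_0^Te^{-2\lambda_t}\dd t\ .
\]
The statement follows as $\varepsilon\downarrow0$.
\end{proof}

To express $I_0$ in operator-algebraic terms, we relate $\nabla V_0$ to the derivatives of $K$.

\begin{lemma}\label{lemma:sharp-time}
There is a $Z\in L^2(\Sigma_0,\mu;L^2(\R^{d-1}))$ such that $\nabla V_0(\tau,\cdot)=U(\tau)Z$ for almost every $\tau$. The weak derivatives $D_{f_j}K$ exist and equal $(Z,p_j)$.
\end{lemma}

\begin{proof}
Since $V_0$ is invariant under time translations, $U(\sigma)\nabla V_0(\tau,\cdot)=\nabla V_0(\tau+\sigma,\cdot)$ almost everywhere, for each $\sigma$. Hence the square-integrable function $\tau\mapsto U(-\tau)\nabla V_0(\tau,\cdot)$ is almost everywhere equal to a constant $Z\in L^2(\mu;L^2(\R^{d-1}))$.

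To identify $Z$, we test against the exponentials $e_h\equiv\exp(\varphi(C^{-1}h)-\frac12\|h\|_{\HC}^2)$, which depend smoothly on $h\in\HC$ and are total in $L^2(\mu)$. Set
\[
\widehat F(h)\equiv\E[Fe_h]=\E F(\varphi+h)\ .
\]
We have $\E[e_h\mid\Sigma_0]=e_{\pi h}$, where $\pi$ is the orthogonal projection with kernel $\{h\mid h(0,\cdot)=0\}$. Thus $F$ is $\Sigma_0$-measurable if and only if $\widehat F(h)$ depends only on $h(0,\cdot)$.

Regard $r\in H^1(\R^{d-1})$ as a time-independent element of $\HC$. For a test function $h$, with time slices $h_\tau\equiv h(\tau,\cdot)$, it follows that $\widehat V_0(h)=\int\widehat K(h_\tau)\dd\tau$. Differentiating in the direction of a test function $\xi\otimes r$ gives
\[
\int\xi(\tau)\,\E\big[e_h\,U(\tau)(Z,r)\big]\dd\tau=\int\xi(\tau)\,\partial_r\widehat K(h_\tau)\dd\tau\ .
\]
The factors multiplying $\xi$ are continuous in $\tau$, so they agree at $\tau=0$. Since $\partial_r\widehat K(h_0)=\partial_r\widehat K(h)$, we obtain
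\[
\E\big[e_h\,(Z,r)\big]=\partial_r\widehat K(h)=\frac{\mathrm d}{\mathrm ds}\,\E\big[e_h\,K(\varphi+sr)\big]\Big|_{s=0}\ .
\]
By continuity, this holds for all $h\in\HC$ and $r\in H^1(\R^{d-1})$. It says that $(Z,r)$ is the weak derivative of $K$ under translation by $r$. The middle expression depends only on $h(0,\cdot)$, so $Z$ is $\Sigma_0$-measurable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Props.~\ref{prop:lower} and~\ref{prop:upper}, Lemma~\ref{lemma:comparison} applies to the functions in Eq.~\eqref{eq:SI}, and $S_T\to S_\infty$ as $T\to\infty$. Together with Prop.~\ref{prop:araki}, this gives
\[
S(\omega\mid\omega_K)\leq S_\infty\leq\frac{I_0}{2\gamma}=\frac1{2\gamma}\,\E\,\dot C_0[\nabla V_0]\ .
\]

It remains to prove the equality in Eq.~\eqref{eq:main}. Set $z_j(\tau)\equiv U(\tau)D_{f_j}K$. By Lemma~\ref{lemma:sharp-time}, $\nabla V_0=\sum_jz_j\otimes p_j$ in $L^2(\mu;L^2(\Mb))$. Since $\dot C_0$ is bounded and commutes with time translations,
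\[
I_0=\lim_{N\to\infty}\sum_{i,j\leq N}\E\int_{\Circ}(p_i,\dot C_0(\tau)p_j)\Big(\int_{\Circ}z_i(\tau+\sigma)z_j(\sigma)\dd\sigma\Big)\dd\tau\ .
\]
The distribution $(p_i,\dot C_0(\tau)p_j)$ has bounded Fourier coefficients, while those of the inner integral have $\ell^1$ norm at most a constant times $\|z_i\|_{L^2(\Circ)}\|z_j\|_{L^2(\Circ)}$. The pairing is therefore well defined and commutes with $\E$. By Eq.~\eqref{eq:green} and the invariance of $\mu$, the inner integral has expectation $\beta\,G_2^E(D_{f_i}K,D_{f_j}K;\tau,0)$, as required.
\end{proof}

\begin{remark}\label{rmk:split}
The application to the Sine-Gordon model in Ref.~\cite{DA} uses the criterion only above a scale $s>0$. This version also follows. By Eq.~\eqref{eq:modulus}, (B), and (C), the function $S_t$ is locally Lipschitz on $[0,\infty)$. Eqs.~\eqref{eq:lower} and~\eqref{eq:upper} give $S_t'=\frac12I_t$ wherever the derivative exists. Applying Lemma~\ref{lemma:comparison} with $s$ as the origin, we conclude that
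\[
S(\omega\mid\omega_K)\leq\frac12\int_0^sI_t\dd t+\frac{I_s}2\int_s^\infty e^{-2(\lambda_t-\lambda_s)}\dd t\ .
\]
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABBD} O.~Abdelghani, R.~Bauerschmidt, T.~Bodineau, and B.~Dagallier, \emph{Log-Sobolev inequality for the sinh-Gordon model}, arXiv:2609.28091 (2026).

\bibitem{AS} S.~Aida and D.~Stroock, \emph{Moment estimates derived from Poincar\'e and logarithmic Sobolev inequalities}, Math. Res. Lett. \textbf{1} (1994), 75--86.

\bibitem{Araki73} H.~Araki, \emph{Relative Hamiltonian for faithful normal states of a von Neumann algebra}, Publ. Res. Inst. Math. Sci. \textbf{9} (1973), 165--209.

\bibitem{Araki76} H.~Araki, \emph{Relative entropy of states of von Neumann algebras}, Publ. Res. Inst. Math. Sci. \textbf{11} (1975/76), 809--833.

\bibitem{BE} D.~Bakry and M.~\'Emery, \emph{Diffusions hypercontractives}, S\'eminaire de Probabilit\'es XIX, Lecture Notes in Math. 1123, Springer, 1985, 177--206.

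\bibitem{BG} N.~Barashkov and M.~Gubinelli, \emph{A variational method for $\Phi^4_3$}, Duke Math. J. \textbf{169} (2020), no.~17.

\bibitem{BB} R.~Bauerschmidt and T.~Bodineau, \emph{Log-Sobolev inequality for the continuum sine-Gordon model}, Comm. Pure Appl. Math. \textbf{74} (2021), 2064--2113.

\bibitem{BBD} R.~Bauerschmidt, T.~Bodineau, and B.~Dagallier, \emph{Stochastic dynamics and the Polchinski equation: an introduction}, Probab. Surv. \textbf{21} (2024).

\bibitem{Bogachev} V.~I.~Bogachev, \emph{Gaussian Measures}, Math. Surveys Monogr. 62, American Mathematical Society, 1998.

\bibitem{BD} M.~Bou\'e and P.~Dupuis, \emph{A variational representation for certain functionals of Brownian motion}, Ann. Probab. \textbf{26} (1998), 1641--1659.

\bibitem{CC} T.~Caillet and F.~Coudreuse, \emph{Generalized logarithmic Sobolev inequality by the JKO scheme}, arXiv:2601.16620 (2026).

\bibitem{CE} Y.~Chen and R.~Eldan, \emph{Localization schemes: a framework for proving mixing bounds for Markov chains}, arXiv:2203.04163 (2022).

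\bibitem{DA} E.~D'Angelo, \emph{Renormalization group bounds on Araki relative entropy}, arXiv:2609.07277 (2026).

\bibitem{DJP} J.~Derezi\'nski, V.~Jak\v si\'c, and C.-A.~Pillet, \emph{Perturbation theory of $W^*$-dynamics, Liouvilleans and KMS-states}, Rev. Math. Phys. \textbf{15} (2003), 447--489.

\bibitem{GJ1} C.~G\'erard and C.~D.~J\"akel, \emph{Thermal quantum fields with spatially cutoff interactions in $1+1$ space-time dimensions}, J. Funct. Anal. \textbf{220} (2005), 157--213.

\bibitem{GJ2} C.~G\'erard and C.~D.~J\"akel, \emph{Thermal quantum fields without cut-offs in $1+1$ space-time dimensions}, Rev. Math. Phys. \textbf{17} (2005), 113--173.

\bibitem{Gross} L.~Gross, \emph{Logarithmic Sobolev inequalities}, Amer. J. Math. \textbf{97} (1975), 1061--1083.

\bibitem{KL} A.~Klein and L.~J.~Landau, \emph{Stochastic processes associated with KMS states}, J. Funct. Anal. \textbf{42} (1981), 368--428.

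\bibitem{Nelson} E.~Nelson, \emph{The free Markoff field}, J. Funct. Anal. \textbf{12} (1973), 211--227.

\bibitem{Radu} A.~F.~Radu, \emph{Log-Sobolev inequality for the sine-Gordon model in the subcritical regime}, arXiv:2611.01403 (2026).

\bibitem{Rudin} W.~Rudin, \emph{Real and Complex Analysis}, 3rd ed., McGraw-Hill, 1987.

\bibitem{Shenfeld} Y.~Shenfeld, \emph{Exact renormalization groups and transportation of measures}, Ann. Henri Poincar\'e \textbf{25} (2024), 1897--1910.

\bibitem{Wang} F.-Y.~Wang, \emph{Harnack inequalities on manifolds with boundary and applications}, J. Math. Pures Appl. \textbf{94} (2010), 304--321.

\end{thebibliography}

\end{document}
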